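# Power laws beyond the two-point function in lattice models of mass transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that lattice-symmetric mass chipping models on $\mathbb Z^d$ have power-law steady-state correlations even where their density-density correlation has strictly finite range. Neither multidirectional hopping nor $d>1$ is needed. For unidirectional hopping, either the steady state is a product measure, or a correlation of even order $n\ge4$ decays exactly as $r^{-[(n-1)d+n-2]}$. An explicit criterion decides which case occurs, and generically the tail is $r^{-(3d+2)}$. Every center-of-mass-conserving model has a power law, with no exceptions. For the remaining models, avoiding a power law requires a new fine-tuning at every even order. The proofs are nonperturbative and use no closure approximation.

## I. Introduction

A conservation law combined with broken detailed balance can produce algebraic correlations far from any critical point. In anisotropic systems the density correlation decays as $r^{-d}$ [2]. With the full symmetry of the hypercubic lattice, a faster decay $r^{-(d+2)}$ survives [1,3]. For mass chipping models (MCMs), Hazra, Chakraborty, Mukherjee and Pradhan [1] obtained the structure factor

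$$
S(q)=\frac1{2D}\Big[\gamma_0+\gamma_2\,\omega(q)+(\gamma_1-\gamma_2)\frac{\sum_i\lambda(q_i)^2}{\omega(q)}\Big], \tag{1}
$$

where $\lambda(q_i)=2(1-\cos q_i)$ and $\omega=\sum_i\lambda(q_i)$. The last term gives a power law precisely when $d>1$ and $\gamma_1\ne\gamma_2$. They therefore attributed the algebraic decay to multidirectional hopping, and classified the line $\gamma_1=\gamma_2$ as short-ranged. This line contains all unidirectional models. The two-point analysis has since been extended to anisotropic and chiral hopping [4].

Is the steady state on this line really short-ranged? Field theory suggests that higher correlations can be algebraic [5]. The closest results are those of De Luca, Cates and Nardini [6] for conserved active field theories, and of Metzger, Kafri, Kardar and Tailleur [7] for mixtures. Both expand about a Gaussian theory. Such expansions give exponents, but do not decide whether the amplitude is nonzero in a given microscopic model. The distinction matters here, since some chipping models have product steady states [8].

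In this paper we prove the following in every dimension $d\ge1$.

1. A unidirectional model has either a product gamma steady state or an exact power-law tail (Theorem 1).
2. A center-of-mass-conserving model on the line $\gamma_1=\gamma_2$ always has an exact power-law tail (Theorem 2).
3. For any model and any even $n\ge4$, at most one value of the $n$-th moment of the chipped fraction avoids a power law, the other moments up to order $n$ being fixed (Theorem 3).

For example, the model MCM-CoMC I of Ref. [1], with a uniformly distributed retained fraction, has $\mathrm{Cov}(m_0,m_r)=0$ beyond nearest neighbors. Yet in two dimensions

$$
\mathrm{Cov}(m_0^2,m_r)\simeq-\frac{405\,\langle m^3\rangle}{32\pi^2\,|r|^{8}} . \tag{2}
$$

Section II gives a heuristic account of the exponents, and Sec. III defines the models. Section IV contains the theorems and their proofs, and Sec. V concludes. Technical estimates are in the appendices.

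## II. Hydrodynamic theory

This section is motivation only and is not used in the proofs.

A cumulant of $n$ density modes with $\sum_jq_j=0$ relaxes at the rate $D\sum_j|q_j|^2$. Suppose the noise feeds it through a source carrying $\ell$ gradients on each leg. Its steady value is then a polynomial of degree $n\ell$ divided by $D\sum_j|q_j|^2$. There are $(n-1)d$ independent momentum components, so we expect a decay $r^{-\eta}$ with

$$
\eta=(n-1)d+n\ell-2 . \tag{3}
$$

This is the power counting of Ref. [6]. The choices $(n,\ell)=(2,1)$ and $(2,2)$ give the known exponents $d$ and $d+2$.

On the line $\gamma_1=\gamma_2$ the denominator divides the source at order $n=2$. Nothing forces the same cancellation at higher orders. We must therefore find the first order at which a source survives, and show that interactions do not renormalize its amplitude to zero.

## III. Models

Each site $x\in\mathbb Z^d$ carries a mass $m_x\ge0$. At unit rate the site draws fractions $W=(W_e)$ from a law $\nu$, where $e$ runs over the $2d$ unit vectors. It sends $W_em_x$ to $x+e$ and keeps the fraction $W_0=1-\sum_eW_e\ge0$.

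We assume that $\nu$ has all the lattice symmetries. We also assume that, with positive probability, at least two of the $2d+1$ fractions are nonzero. This excludes only pure coalescence and trivial dynamics.

Write $\rho$ for the density and $M_k=\langle m_0^k\rangle$. For $f\perp e$, the coefficients in Eq. (1) are

$$
D=\mathbb EW_e,\quad \gamma_0=2M_2\,\mathbb E[W_e^2-W_eW_{-e}],\quad \gamma_1=M_2\,\mathbb E[W_eW_{-e}],\quad \gamma_2=M_2\,\mathbb E[W_eW_f].
$$

### A. Unidirectional hopping

A random fraction $\xi$ moves to one uniformly chosen neighbor. These are exactly the models with $\gamma_1=\gamma_2=0$. We set $\mu_k=\mathbb E\xi^k$, so that $D=\mu_1/2d$.

### B. Multidirectional hopping with center-of-mass conservation

The center of mass is conserved when $W_e=W_{-e}$, that is, when $\gamma_0=0$. If also $\gamma_1=\gamma_2$, then $\mathbb E(W_e-W_f)^2=0$. Hence every neighbor receives the same fraction $U\in[0,1/2d]$. In $d=1$ this holds automatically.

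We call this rule *equal splitting*, and for it we set $\mu_k=\mathbb EU^k$, so that $D=\mu_1$. It includes MCM-CoMC I and the meteor process [9], for which $U=1/2d$.

## IV. Higher correlations: a microscopic approach

We write $|\cdot|_p$ for lattice norms and $\|\cdot\|_p$ for probabilistic $L^p$ norms. Also $\nabla_e\theta(x)=\theta(x+e)-\theta(x)$ and $\Delta=\sum_e\nabla_e$. Constants $c,C>0$ may change from line to line.

### A. Steady state and backward dynamics

Let $K_{s,t}(x,y)$ be the fraction of the mass at $x$ at time $s$ that is found at $y$ at time $t$. Its mean is the lattice heat kernel $p_{t-s}(y-x)$ of $P_t=e^{tD\Delta}$.

For finitely supported $\theta$, set $\theta_t=K_{-t,0}\theta$. This is a Markov process with generator

$$
\mathcal LF(\theta)=\sum_x\mathbb E\big[F(\theta+Y_x\delta_x)-F(\theta)\big],\qquad Y_x(\theta)=\sum_eW_e\nabla_e\theta(x). \tag{4}
$$

This is the potlatch–smoothing duality of Liggett and Spitzer [10]. Each update takes a convex combination, so $|\theta_t|_\infty$ never increases. In a fixed time the support grows by a distance with exponential tails, which justifies Dynkin's formula below.

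**Lemma 1.** *The sum $\sum_x\theta_t(x)$ converges almost surely and in every $L^p$, and its limit has variance at most $C|\theta|_2^2$. Moreover, $\sup_t\mathbb Ee^{a|\theta_t|_1}<\infty$ for some $a>0$, and $|\theta_t|_2\to0$ in every $L^p$.*

The proof is in Appendix A. The steady state reached from the uniform profile is therefore

$$
m_y=\rho\lim_{t\to\infty}\sum_xK_{-t,0}(x,y),
$$

and it has a finite exponential moment. Its moment polynomials are

$$
Z_k(\theta)=\langle(\theta\cdot m)^k\rangle=\lim_{t\to\infty}\mathbb E\Big(\rho\sum_x\theta_t(x)\Big)^k .
$$

By the Markov property, $\mathcal LZ_k=0$. Note that $\mathcal L$ preserves the degree of a homogeneous polynomial, which is the familiar closure of the correlation hierarchy [11]. We denote the joint cumulants by $\kappa_k(y_1,\dots,y_k)$.

### B. Comparison with a reference state

A *reference state* is a translation-invariant real random field $m^*$ with mean $\rho$, all moments finite, and $\mathrm{Var}(\theta\cdot m^*)\le C|\theta|_2^2$. We mark its moments and cumulants with a star.

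**Lemma 2.** *For every reference state,*

$$
Z_k(\theta)-Z_k^*(\theta)=\lim_{T\to\infty}\int_0^T\mathbb E\,[\mathcal LZ_k^*(\theta_t)]\,dt .
$$

*Proof.* By Dynkin's formula, the integral equals $\mathbb EZ_k^*(\theta_T)-Z_k^*(\theta)$. Take $m^*$ independent of $\theta_T$. By Lemma 1, $\theta_T\cdot m^*-\rho\sum_x\theta_T(x)$ tends to zero in $L^2$ and is bounded in every $L^p$. Hence $\mathbb EZ_k^*(\theta_T)\to Z_k(\theta)$. ∎

We shall find reference states for which

$$
\mathcal LZ_k^*=0\quad(k<n),\qquad \mathcal LZ_n^*(\theta)=\beta\sum_{v\in\mathcal V}\sum_x\Big(\sum_zv(z)\theta(x+z)\Big)^n, \tag{5}
$$

with $\beta\neq0$. Two sets $\mathcal V$ occur:

- the *dipoles* $v=\delta_{e_i}-\delta_0$, $i=1,\dots,d$, for which we set $\ell=1$;
- for equal splitting only, the *quadrupole* $v=\Delta\delta_0$, for which we set $\ell=2$.

Let $\sigma_t(y)=\sum_zv(z)K_{0,t}(z,y)$ be the signed mass obtained by running the dynamics from $v$. Under Eq. (5), Lemma 2 shows that all moments and cumulants of order below $n$ equal those of $m^*$. Comparing coefficients at order $n$ and using translation invariance gives

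$$
(\kappa_n-\kappa_n^*)(y_1,\dots,y_n)=\beta\sum_{v\in\mathcal V}\int_0^\infty dt\sum_y\mathbb E\prod_{j=1}^n\sigma_t(y+y_j). \tag{6}
$$

All interactions are contained in $\sigma_t$. When the arguments come in pairs, the integrand is a square, so no cancellation is possible.

### C. Large-distance behavior

Define

$$
g_t(y)=(4\pi Dt)^{-d/2}e^{-|y|^2/4Dt},\qquad \tau_t=\sqrt{1+t},\qquad w_t(y)=\tau_t^{-d-\ell}e^{-|y|/\tau_t}.
$$

**Lemma 3.** *(a) For every $p\geq 2$, $\|\sigma_t(y)\|_p\le C_pw_t(y)$.*

*(b) Fix $t>0$, distinct points $x_1,\dots,x_k\in\mathbb R^d$, and positive integers $n_j$ with sum $n$. If $y_j=Lx_j+o(L)$, then as $L\to\infty$,*

$$
L^{n(d+\ell)}\,\mathbb E\prod_j\sigma_{L^2t}(y_j)^{n_j}\to\prod_j\frac{M_{n_j}}{\rho^{n_j}}\;\mathbb E\prod_jG_t(x_j)^{n_j}.
$$

*For the dipole $\delta_{e_i}-\delta_0$, $G_t=-X_i\cdot\nabla g_t$. Here $X_i=\lim_{u\to\infty}\sum_zz\,\sigma_u(z)$ has all moments and mean $e_i$. For the quadrupole, $G_t=Q\,\Delta g_t$, where $Q$ has the law of $m_0/\rho$ and $\Delta$ acts on $g_t$ as the continuum Laplacian.*

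The proof is in Appendix B. A stationary prefactor such as $m/\rho$ is known from quenched local limit theorems for random flows [12]. Here we need a version for differences of the kernel, with pointwise bounds on all moments.

**Proposition.** *Assume Eq. (5), with $n\ge3$. Take $k\ge2$ points $y_j$ as in Lemma 3, and evaluate the cumulant with $y_j$ repeated $n_j$ times. With $\eta$ given by Eq. (3),*

$$
L^\eta(\kappa_n-\kappa_n^*)\to\beta\prod_j\frac{M_{n_j}}{\rho^{n_j}}\sum_{v\in\mathcal V}\int_0^\infty\! dt\int\! dy\;\mathbb E\prod_jG_t(y+x_j)^{n_j}. \tag{7}
$$

*Proof.* In Eq. (6), write the time as $L^2t$ and the site as $\lfloor Ly\rfloor$. Since $\eta=n(d+\ell)-d-2$, part (b) of Lemma 3 gives pointwise convergence of the rescaled integrand.

The $x_j$ are distinct. Hölder's inequality and part (a) therefore bound that integrand by

$$
C\vartheta^{-n(d+\ell)}e^{-c(1+|y|)/\vartheta},\qquad\vartheta=(t+L^{-2})^{1/2}.
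$$

For $t\le1$ this is at most $Ce^{-c|y|}$. For $t\ge1$ it is at most $Ct^{-n(d+\ell)/2}e^{-c|y|/\sqrt t}$, which is integrable because $n(d+\ell)>d+2$. Dominated convergence completes the proof. ∎

### D. Unidirectional hopping

Put $\alpha=\mu_1/\mu_2-1>0$ and define the even analytic function

$$
\Phi(z)=\mathbb E\big[(1-\xi+\xi e^z)^{-\alpha}+(1-\xi+\xi e^{-z})^{-\alpha}\big]-2=\sum_k\phi_kz^k .
$$

Expanding, we find $\phi_2=-\alpha\mu_1+\alpha(\alpha+1)\mu_2=0$ and

$$
\phi_4=\frac{\alpha(\alpha+1)}{12}\big[6\mu_2-6(\alpha+2)\mu_3+(\alpha+2)(\alpha+3)\mu_4\big]. \tag{8}
$$

**Theorem 1.** *Consider a unidirectional model in dimension $d\ge1$.*

*(i) If $\Phi\equiv0$, the steady-state masses are independent gamma variables with shape $\alpha$.*

*(ii) Otherwise, let $n$ be the first index with $\phi_n\ne0$, so that $n$ is even and $n\ge4$. All cumulants of order below $n$ are those of the product gamma measure. As $|r|\to\infty$,*

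$$
\mathrm{Cov}(m_0^2,m_r^{n-2})\simeq\frac{A(\hat r)}{|r|^{(n-1)d+n-2}},\qquad\hat r=\frac r{|r|},
$$

*where*

$$
A(\hat r)=\frac{n!\,\phi_nM_2M_{n-2}}{2d\,\alpha^n}\sum_{i=1}^d\int_0^\infty\! dt\int\! dy\;\mathbb E\big[(X_i\cdot\nabla g_t(y))^2(X_i\cdot\nabla g_t(y+\hat r))^{n-2}\big]. \tag{9}
$$

*The amplitude is nonzero, with the sign of $\phi_n$, in every direction. Every even $n\ge4$ occurs.*

*Proof.* Take the product gamma measure with shape $\alpha$ and mean $\rho$ as reference. For small $\theta$ its generating function is

$$
Z^*=\sum_k\frac{Z_k^*}{k!}=\prod_xb_x^{-\alpha},\qquad b_x=1-\frac{\rho\,\theta(x)}\alpha .
$$

An update from $x$ toward a neighbor $y$ has rate $1/2d$ and replaces $b_x$ by $(1-\xi)b_x+\xi b_y$. Adding the two updates on each bond gives

$$
\mathcal LZ^*=\frac{Z^*}{2d}\sum_{\text{bonds }xy}\Phi\big(\ln(b_y/b_x)\big).
$$

If $\Phi\equiv0$, Lemma 2 identifies all moments. They determine the measure, which proves (i).

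Otherwise, the lowest-order term on the right is

$$
\frac{\phi_n}{2d}\Big(\frac\rho\alpha\Big)^n\sum_{\text{bonds }xy}[\theta(y)-\theta(x)]^n.
$$

Thus Eq. (5) holds for the dipoles, with $\beta=n!\,\phi_n(\rho/\alpha)^n/2d$.

No cumulant of order below $n$ connects different sites. Hence, for $r\ne0$, the covariance equals $\kappa_n(0,0,r,\dots,r)$, and $\kappa_n^*$ vanishes there. Equation (7) now gives Eq. (9).

The integrand in Eq. (9) is nonnegative. On the event $X_i\ne0$ it is positive for almost every $y$. This event has positive probability because $\mathbb EX_i=e_i$.

For the last claim, note that an even-order coefficient $\phi_k$ depends only on $\mu_1,\dots,\mu_k$, and that $\mu_k$ enters with a nonzero coefficient. The uniform law has $\alpha=1/2$ and

$$
\mathbb E(1-\xi+\xi e^z)^{-1/2}=\frac2{1+e^{z/2}},
$$

so it has $\Phi\equiv0$. Let $\mathsf P_n$ be the Legendre polynomial. The density $1+\mathsf P_n(2\xi-1)$ shares the moments of the uniform law below order $n$, but not at order $n$. Its first nonzero coefficient is therefore $\phi_n$. ∎

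*Example.* Let $\xi$ be uniform on $(0,\tilde\zeta)$, the usual chipping rule with retained fraction $1-\tilde\zeta$. Then $\alpha=3/(2\tilde\zeta)-1$, and the bracket in Eq. (8) equals

$$
\tilde\zeta^2(1-\tilde\zeta)(1-2\tilde\zeta)/5 .
$$

At $\tilde\zeta=1$ we recover the product measure of Ref. [8]. At $\tilde\zeta=1/2$ we have $\alpha=2$ and $\mathbb E(1-\xi+\xi e^z)^{-2}=2/(1+e^z)$, so again $\Phi\equiv0$.

For every other $\tilde\zeta$, $\mathrm{Cov}(m_0^2,m_r^2)$ decays as $|r|^{-(3d+2)}$. In one dimension (Appendix C),

$$
\mathrm{Cov}(m_0^2,m_r^2)\simeq\frac{63}{80\pi}(1-\tilde\zeta)(1-2\tilde\zeta)\frac{(\alpha+1)^2}{\alpha^5}\,\frac{M_4}{|r|^5}. \tag{10}
$$

### E. Center-of-mass-conserving dynamics

For equal splitting, put $c_0=\rho^2\mu_2/[2(\mu_1-d\mu_2)]>0$ and define the entire function

$$
\Psi(z)=\mathbb E\exp\big[\rho Uz-c_0U(1-dU)z^2\big]-1-\rho\mu_1z=\sum_k\psi_kz^k .
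$$

Then $\psi_0=\psi_1=\psi_2=0$ and

$$
\psi_3=\rho^3\mu_3/6-\rho c_0(\mu_2-d\mu_3).
$$

**Theorem 2.** *For every equal-splitting model in dimension $d\ge1$, there is a first index $n\ge3$ with $\psi_n\ne0$. Let $k=1$ if $n$ is odd and $k=2$ if $n$ is even. Then*

$$
\mathrm{Cov}(m_0^{n-k},m_r^k)\simeq\frac{A}{|r|^{(n-1)d+2n-2}},
$$

*where $A$ is nonzero, independent of direction, and has the sign of $\psi_n$. If $\psi_3\ne0$, then*

$$
\mathrm{Cov}(m_0^2,m_r)\simeq\frac{2\,(d+4)!\,\psi_3M_2M_3}{D\rho^5}\Big(\frac{\sqrt3}{2\pi}\Big)^d\frac1{|r|^{2d+4}}. \tag{11}
$$

*Proof.* Since $1-dU\ge1/2$, the exponential in $\Psi$ is bounded uniformly in $U$ and real $z$. The linear term is unbounded. Hence $\Psi\not\equiv0$, and $n$ exists.

Take as reference the Gaussian field with

$$
\ln Z^*=\rho\sum_x\theta(x)+\frac{c_0}2\sum_{\text{bonds }xy}[\theta(y)-\theta(x)]^2 .
$$

An update at $x$ adds $Uz$ to $\theta(x)$, where $z=\Delta\theta(x)$. It changes $\ln Z^*$ by $\rho Uz-c_0U(1-dU)z^2$. Since $\sum_x\Delta\theta(x)=0$,

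$$
\mathcal LZ^*=Z^*\sum_x\Psi(\Delta\theta(x)).
$$

Thus Eq. (5) holds for the quadrupole, with $\beta=n!\,\psi_n$.

Cumulants of order below $n$ are Gaussian and connect only nearest neighbors. For $|r|\ge2$ the covariance is therefore a single $n$-th cumulant. Equation (7) gives

$$
A=n!\,\psi_n\frac{M_nM_{n-k}M_k}{\rho^{2n}}\,I,\qquad I=\int_0^\infty\! dt\int\! dy\,[\Delta g_t(y)]^{n-k}[\Delta g_t(y+\hat r)]^k .
$$

The integral $I$ is rotation invariant, and it is positive for even $n$. For odd $n$, consider

$$
J(r)=\int_0^\infty\! dt\int\! dy\,[\Delta g_t(y)]^{n-1}g_t(y+r).
$$

Its integrand is nonnegative, so scaling gives $J(r)=J_1|r|^{2-\eta}$ with $J_1>0$. Therefore

$$
I=\Delta J(\hat r)=(\eta-2)(\eta-d)J_1>0 .
$$

Appendix C evaluates $J_1$ for $n=3$, which gives Eq. (11). ∎

Together with Eq. (1), this shows that *every* center-of-mass-conserving model in our class has a power law.

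For MCM-CoMC I, take $2dU$ uniform on $(0,1)$. Then

$$
D=\frac1{4d},\qquad c_0=\frac{\rho^2}{4d},\qquad M_2=\frac{3\rho^2}2,\qquad\psi_3=-\frac{\rho^3}{128d^3},
$$

and Eq. (2) follows. For the meteor process $\psi_3=-\rho^3/24d^3$, so Eq. (11) applies to it as well.

### F. General hopping rules

The models that remain on the line have $\gamma_0>0$ and $\gamma_1=\gamma_2>0$. The following result applies to them, and indeed to all models. Write $\eta_n=(n-1)d+n-2$.

**Theorem 3.** *Let $n\ge4$ be even. Suppose that $\nu$ and $\nu'$ have the same joint moments of $(W_e)$ up to order $n$, except that $\mathbb E_\nu W_e^n-\mathbb E_{\nu'}W_e^n=\delta\ne0$. Then, at equal density,*

$$
\mathrm{Cov}_\nu(m_0^2,m_r^{n-2})-\mathrm{Cov}_{\nu'}(m_0^2,m_r^{n-2})\simeq A(\hat r)\,|r|^{-\eta_n},
$$

*where $A$ is nonzero, with the sign of $\delta$, in every direction. In particular, at most one of the two covariances is $o(|r|^{-\eta_n})$.*

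*Proof.* By Lemma 1, the steady state of $\nu'$ is a reference state. It satisfies $\mathcal L'Z_k^*=0$ for all $k$, where $\mathcal L'$ is the generator for $\nu'$.

On polynomials of degree $k$, Eq. (4) involves only moments of $W$ up to order $k$. Hence $\mathcal LZ_k^*=0$ for $k<n$. At order $n$, Taylor's formula and $\partial^nZ_n^*/\partial\theta(x)^n=n!\,M_n^*$ give

$$
\mathcal LZ_n^*=(\mathcal L-\mathcal L')Z_n^*=\delta M_n^*\sum_{x,e}[\nabla_e\theta(x)]^n .
$$

This is Eq. (5) for the dipoles, with $\beta=2\delta M_n^*$.

Since the lower cumulants agree, the difference of covariances equals $(\kappa_n-\kappa_n^*)(0,0,r,\dots,r)$. Equation (7) and the positivity argument in Theorem 1 complete the proof. ∎

**Corollary.** *Every law with $\gamma_1=\gamma_2$ is a limit, in total variation, of laws with $\gamma_1=\gamma_2$ that satisfy*

$$
\limsup_{|r|\to\infty}|r|^{\eta_n}\big|\mathrm{Cov}(m_0^2,m_r^{n-2})\big|>0\qquad\text{for every even }n\ge4 .
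$$

*Proof.* Mix the given law, with an arbitrarily small weight, with a unidirectional rule of density

$$
1+\sum_{n\ge4,\ n\text{ even}}\varepsilon_n\mathsf P_n(2\xi-1),\qquad\varepsilon_n\in\{0,2^{-n}\}.
$$

Mixing preserves $\gamma_1=\gamma_2$. By Lemma 2, correlations of order $n$ depend only on moments of $W$ up to order $n$, and hence only on $\varepsilon_4,\dots,\varepsilon_n$. Choose the $\varepsilon_n$ successively. By Theorem 3, at least one of the two choices works at each step. ∎

*Classification of models.* The table summarizes the results. The generic exponent applies when $\phi_4\ne0$ in the second row and when $\psi_3\ne0$ in the fourth.

| Hopping rule | Range of $\mathrm{Cov}(m_0,m_r)$ | Algebraic correlations | Generic exponent |
|---|---|---|---|
| $\gamma_1\ne\gamma_2$, $d\ge2$ | infinite | always [1] | $d+2$ |
| Unidirectional, $\Phi\not\equiv0$ | on-site | always | $3d+2$ |
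| Unidirectional, $\Phi\equiv0$ | on-site | none | — |
| Equal splitting | nearest neighbors | always | $2d+4$ |
| Other rules with $\gamma_1=\gamma_2$ | nearest neighbors | unless fine-tuned at every even order | at most $3d+2$ |

## V. Conclusions

The line $\gamma_1=\gamma_2$ marks a cancellation in the two-point function and is not a short-ranged phase. Multidirectional hopping is what makes the algebraic decay visible in the density-density correlation, but the decay is generic without it, even in one dimension. For unidirectional and for center-of-mass-conserving dynamics, the classification is complete: the only steady states without a power law are product gamma measures.

Two questions remain open. For $\gamma_0>0$ and $\gamma_1=\gamma_2>0$, we have not excluded a model that meets all of the infinitely many fine-tuning conditions. Our method also relies on the linearity of the updates, so it does not cover sandpiles.

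## Appendix A: Proof of Lemma 1

For $0<\epsilon<1$, define the nonnegative forms

$$
\mathcal E=\sum_x\big[\theta(x)^2+\epsilon\,\theta(x)\theta(x+2e_1)\big],\qquad\mathcal D=\sum_{x,e}[\nabla_e\theta(x)]^2 .
$$

Let $\hat W(q)=\sum_zW_ze^{iq\cdot z}$, with $z=0$ included. Equation (4) gives

$$
\mathcal{LE}=-\int\frac{d^dq}{(2\pi)^d}\,|\hat\theta(q)|^2\big[1-\mathbb E|\hat W(q)|^2+2\epsilon D\,\omega(q)\cos2q_1\big].
$$

Now

$$
1-\mathbb E|\hat W|^2=\sum_{z,z'}\mathbb E[W_zW_{z'}]\,[1-\cos q\cdot(z-z')]\ge0 .
$$

By nondegeneracy and symmetry, this can vanish only for $q\in\{0,\pi\}^d$, where $\cos2q_1=1$. For small $\epsilon$ the bracket is therefore at least $c\,\omega(q)$, and so $\mathcal{LE}\le-c\mathcal D$. It follows that

$$
\mathbb E\int_0^\infty\mathcal D(\theta_t)\,dt\le C|\theta|_2^2 .
$$

The sum $N_t=\sum_x\theta_t(x)$ is a martingale whose variance grows at the rate $\sum_x\mathbb EY_x^2\le\mathcal D$. This gives the variance bound.

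For the remaining claims, linearity lets us take $\theta=\delta_0$, so that $0\le\theta_t\le1$. An update at $x$ changes $V=N+\mathcal E$ by at most $C|Y_x|\le C$. Thus, for small $a>0$,

$$
\mathcal Le^{aV}\le(-ca+Ca^2)\,\mathcal D\,e^{aV}\le0 .
$$

This bounds $\mathbb Ee^{aN_t}$ uniformly in $t$, and $N_t$ converges almost surely and in every $L^p$.

Almost surely, $\mathcal D(\theta_t)\to0$ along a sequence of times, while $N_t$ stays bounded. A function with bounded sum and vanishing gradients has a vanishing maximum. So $|\theta_t|_\infty\to0$ along that sequence, and by monotonicity as $t\to\infty$. Finally, $|\theta_t|_2^2\le|\theta_t|_\infty N_t\to0$ in every $L^p$. ∎

## Appendix B: Proof of Lemma 3

*Preliminaries.* For every $a>0$, differences of order $j\ge0$ of the heat kernel satisfy

$$
|\nabla^jp_u(z)|\le C_{a,j}\,\tau_u^{-d-j}e^{-a|z|/\tau_u}. \tag{B1}
$$

After diffusive rescaling, they converge to the corresponding derivatives of $g$. Both facts follow from the Fourier integral for $p_u$. For Eq. (B1), shift the contour by $a/\tau_u$ in the direction of $z$.

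Below, $|\nabla^\ell f|$ means $\max_e|\nabla_ef|$ for $\ell=1$ and $|\Delta f|$ for $\ell=2$. In both cases $|Y_z(f)|\le|\nabla^\ell f|(z)$.

For fixed $f$ and $t'$, the process $u\mapsto\sigma_u\cdot P_{t'-u}f$ is a compensated Poisson integral. An update at $z$ changes it by $\sigma_{u^-}(z)\,Y_z(P_{t'-u}f)$.

Kunita's inequality [13] states that, for $p\ge2$, a predictable integrand $F$, and a compensated Poisson measure $\tilde{\mathcal N}$ of intensity $\mathsf n$,

$$
\mathbb E\Big|\int F\,d\tilde{\mathcal N}\Big|^p\le C_p\Big\{\mathbb E\Big(\int F^2d\mathsf n\Big)^{p/2}+\mathbb E\int|F|^pd\mathsf n\Big\}.
$$

Let $[\![\cdot]\!]$ denote the sum of the $L^2$ and $L^p$ norms with respect to $\int du\sum_z$. By Minkowski's inequality, the increment $\mathcal M_I$ of our martingale over a time interval $I$ obeys

$$
\|\mathcal M_I\|_p\le C_p\,\big[\!\big[\,\mathbf 1_I(u)\,\|\sigma_u(z)\|_p\,|\nabla^\ell P_{t'-u}f|(z)\,\big]\!\big]. \tag{B2}
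$$

Define

$$
R(t)=\sup_{u\le t,\,z}\frac{\|\sigma_u(z)\|_p}{w_u(z)} .
$$

This is finite for each $t$, because $0\le K\le1$ gives $\mathbb EK^p\le\mathbb EK$, to which Eq. (B1) applies.

*Decomposition.* Fix $T,S>0$ and let $t\ge\max(4T,2S,2)$. Put $t'=t-T$ and $h(x)=K_{t',t}(x,y)$.

The function $h$ is independent of the updates before $t'$. It has the law of $\theta_T$ started from $\delta_y$. Since $\sigma_t(y)=\sigma_{t'}\cdot h$, we may condition on $h$, take $f=h$, and write

$$
\sigma_t(y)=\sigma_S\cdot P_{t'-S}h+\mathcal M_{[S,t/2]}+\mathcal M_{[t/2,t']}. \tag{B3}
$$

The variable $H=\sum_xh(x)e^{2|x-y|}$ has all moments finite, with bounds depending on $T$. By Eq. (B1),

$$
|\nabla^\ell P_uh|(z)\le CH\,\tau_u^{-d-\ell}e^{-2|z-y|/\tau_u}. \tag{B4}
$$

*Early times.* For $u\le t/2$ we have $t'-u\ge t/4$. Equation (B4) then gives

$$
|\nabla^\ell P_{t'-u}h|(z)\le CH\,w_t(y)\,e^{|z|/\tau_t}.
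$$

Since $\tau_u^2\le2\tau_t^2/3$, we also have

$$
w_u(z)\,e^{|z|/\tau_t}\le\tau_u^{-d-\ell}e^{-c|z|/\tau_u}.
$$

Restricted to $u\ge S$, the right side has $[\![\cdot]\!]$-norm at most $C\tau_S^{-1/2}$, because $d+2\ell\ge3$. Equation (B2), averaged over $h$, yields

$$
\|\mathcal M_{[S,t/2]}\|_p\le C_T\,\tau_S^{-1/2}R(t)\,w_t(y). \tag{B5}
$$

The first term in Eq. (B3) equals $v\cdot P_{t'}h+\mathcal M_{[0,S]}$. Here $v\cdot P_{t'}h$ is a difference of order $\ell$ at the origin. The same estimates bound the $L^p$ norm of this term by $C_T[1+R(S)]\,w_t(y)$.

*Late times.* For $t/2\le u\le t$ we have $w_u(z)\le Cw_t(y)e^{|z-y|/\tau_t}$. Conditionally on $h$, Eq. (B2) bounds the last term in Eq. (B3) by

$$
C_p\,R(t)\,w_t(y)\,\big[\!\big[\,\mathbf 1_{u\le t}\,e^{|z-y|/\tau_t}\,|\nabla^\ell P_uh|(z)\,\big]\!\big].
$$

By Eq. (B4), the function inside the norm is dominated by $CH\tau_u^{-d-\ell}e^{-|z-y|/\tau_u}$, whose norm is finite. As $t\to\infty$, the norm therefore converges in $L^p$ to $[\![\nabla^\ell P_uh]\!]$. The convergence is uniform in $y$ by translation invariance.

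This limit is at most $C|h|_2$, with $C$ independent of $T$, because

$$
\int_0^\infty du\sum_{z,e}(\nabla_eP_uh)^2=\frac{|h|_2^2}D,\qquad|\nabla^\ell P_uh|\le C|h|_\infty\le C|h|_2 .
$$

Consequently,

$$
\|\mathcal M_{[t/2,t']}\|_p\le[\epsilon_T+o(1)]\,R(t)\,w_t(y),\qquad\epsilon_T=C_p\big\||h|_2\big\|_p . \tag{B6}
$$

By Lemma 1, $\epsilon_T\to0$ as $T\to\infty$. This supplies a small parameter at any noise strength.

*Proof of (a).* Choose $T$, then $S$, then $t_0$, so that the coefficients of $R(t)w_t(y)$ in Eqs. (B5) and (B6) sum to at most $1/2$ for all $t\ge t_0$. Then

$$
R(t)\le\max\{R(t_0),\,C+R(t)/2\}.
$$

Since $R(t)$ is finite, it is bounded uniformly in $t$.

*Proof of (b).* Apply Eq. (B3) at time $L^2t$ and at each site $y_j$, writing $h_j$ for the corresponding $h$. After multiplication by $L^{d+\ell}$, the two martingale terms have $L^p$ norm at most

$$
C\big(C_T\tau_S^{-1/2}+\epsilon_T\big)+o(1).
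$$

For a dipole, $\sum_z\sigma_S(z)=0$. By the local limit for $\nabla p$ and dominated convergence, $L^{d+1}$ times the first term in Eq. (B3) differs by $o(1)$ in $L^p$ from

$$
-|h_j|_1\,\Big(\sum_zz\,\sigma_S(z)\Big)\cdot\nabla g_t(x_j).
$$

The dipole moment $\sum_zz\,\sigma_S(z)$ is a martingale in $S$ with mean $e_i$. It converges in every $L^p$ by Eq. (B2), since $[\![w]\!]<\infty$.

For the quadrupole, write $\sigma_u=\Delta\chi_u$ with $\chi_0=\delta_0$. An update at $z$ adds $U\sigma(z)\Delta\delta_z$ to $\sigma$, and so adds $U\Delta\chi(z)$ to $\chi(z)$. Thus $\chi$ has the generator (4). The rescaled first term is now approximated by

$$
|h_j|_1\,|\chi_S|_1\,\Delta g_t(x_j),
$$

and $|\chi_S|_1\to Q$ in every $L^p$ by Lemma 1.

The $h_j$ are independent of $\sigma_S$. Each depends only on the updates within a tight random distance of $y_j$ during a time $T$. They therefore become mutually independent as $L\to\infty$. By Lemma 1, $\mathbb E|h_j|_1^{n_j}\to M_{n_j}/\rho^{n_j}$ as $T\to\infty$. Letting $L$, $S$ and $T$ tend to infinity in this order, and using Hölder's inequality, proves (b). ∎

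## Appendix C: Evaluation of the amplitudes

Throughout, put $s=Dt$.

*Equation (10).* In $d=1$, the tail sums $\chi_t(y)=\sum_{z>y}\sigma_t(z)$ start from $\delta_0$. A rightward update at $y$ adds $\xi[\chi(y-1)-\chi(y)]$ to $\chi(y)$. A leftward update at $y+1$ adds $\xi[\chi(y+1)-\chi(y)]$. Hence $\chi$ has the generator (4), and $X_1=\lim_t|\chi_t|_1$ has the law of $m_0/\rho$.

Gaussian integration gives

$$
\int dy\,g_t'(y)^2g_t'(y+1)^2=\frac{\sqrt{\pi s}\,e^{-1/4s}}{256\pi^2s^6}\Big(\frac{3s^2}4-\frac s4+\frac1{16}\Big).
$$

Its time integral is $21/(32\pi D)$. Substituting this into Eq. (9), with $D=\mu_1/2$ and $M_2=\rho^2(\alpha+1)/\alpha$, gives Eq. (10).

*Equation (11).* The Fourier transform of $(\Delta g_t)^2*g_t$ is

$$
(8\pi s)^{-d/2}e^{-3s|q|^2/2}\Big[\frac{d(d+2)}{16s^2}+\frac{(d-2)|q|^2}{8s}+\frac{|q|^4}{16}\Big].
$$

Invert the transform at $|r|=1$. Each factor $|q|^2$ acts as $-\tfrac23\partial_s$ on the Gaussian, and integration by parts in $s$ gives

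$$
J_1=\frac{(d+2)(d+3)}{36D\,(48\pi^2)^{d/2}}\int_0^\infty s^{-d-2}e^{-1/6s}\,ds=\frac{(d+2)(d+3)\,d!}{6D}\Big(\frac{\sqrt3}{2\pi}\Big)^d .
$$

With $\eta=2d+4$, we obtain

$$
I=(2d+2)(d+4)J_1=\frac{(d+4)!}{3D}\Big(\frac{\sqrt3}{2\pi}\Big)^d ,
$$

which gives Eq. (11).
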